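\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathsf A}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}
\numberwithin{equation}{section}

\title[Optimal sets for higher fractional eigenvalues]{Regularity of optimal sets for higher eigenvalues of the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study sets minimizing $\lambda_k(\Omega)+|\Omega|$, where $\lambda_k$ is the $k$-th Dirichlet eigenvalue of $(-\Delta)^s$ in $\R^d$. Free boundary regularity was known when $\lambda_k$ is simple. With no assumption on multiplicity, we prove that the essential boundary of every minimizer is a $C^{1,\alpha}$ hypersurface outside a singular set of dimension at most $d-3$. If $d>4s$, in particular for all $s$ when $d\ge4$, we show that there are no other boundary points, so that minimizers are open and all their eigenfunctions are $C^s$. The results hold for every nondecreasing $C^2$ function of finitely many eigenvalues. The main point is that the torsion function of an optimal set almost minimizes a scalar one-phase Bernoulli functional, although the spectral functional is not differentiable.
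\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and $s\in(0,1)$. We write $L=(-\Delta)^s$ and
\[
\E(u,v)=\frac12\iint_{\R^{2d}}(u(x)-u(y))(v(x)-v(y))K(x-y)\dd x\dd y,\qquad K(x)=\frac{c_{d,s}}{|x|^{d+2s}},
\]
for its bilinear form, with $\E(u)=\E(u,u)$. For a measurable set $E$, let
\[
H^s_0(E)=\{u\in H^s(\R^d):u=0\text{ a.e. outside }E\}.
\]
If $|E|<\infty$, the eigenvalues $\lambda_1(E)\le\lambda_2(E)\le\cdots$ are the min-max values of $\E(u)/\int u^2$ on this space.

Fix an open set $D\subset\R^d$, possibly all of $\R^d$, and a function $F\in C^2((0,\infty)^k)$ that is nondecreasing in each variable. We call $\Omega$ an \emph{optimal set} if it minimizes
\begin{equation}\label{e:problem}
F(\lambda_1(E),\dots,\lambda_k(E))+|E|
\end{equation}
among measurable $E\subset D$ with $|E|<\infty$ and $\lambda_k(E)<\infty$. The main example is $\lambda_k(E)+|E|$. For this functional and bounded $D$, optimal sets exist by the direct method applied to the eigenfunctions.

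If $\lambda_k(\Omega)$ is simple, its eigenfunction almost minimizes a nonlocal Bernoulli functional. If $\lambda_k(\Omega)=\lambda_{k-1}(\Omega)$, this is no longer clear. Enlarging $\Omega$ near one point perturbs the eigenvalue problem by a matrix that is essentially of rank one, and such a perturbation need not lower $\lambda_k$ at all. Formally, the optimality condition is
\begin{equation}\label{e:EL}
\sum_i p_i\left(\frac{u_i}{\dist(\cdot,\partial\Omega)^s}\right)^2=\text{const}\quad\text{on }\partial\Omega\cap D,
\end{equation}
where the eigenfunctions $u_i$ change sign, and the multipliers $p_i\ge0$ may vanish and need not be unique. The purpose of this article is to prove regularity in this situation.

\subsection{Main results}

Since $\Omega$ is only defined up to null sets, we let $\overline\Omega$ be the support of $1_\Omega\dd x$, and put
\[
\partial\Omega=\{x:0<|\Omega\cap B_r(x)|<|B_r|\text{ for all }r>0\}.
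\]
The \emph{essential boundary} $\partial^e\Omega\subset\partial\Omega$ is the set of points at which $\Omega$ has neither density $0$ nor density $1$. The \emph{torsion function} $w\in H^s_0(\Omega)$ is the solution of $Lw=1$ in $\Omega$.

We first obtain optimal growth and nondegeneracy.

\begin{theorem}\label{t:growth}
Let $\Omega$ be an optimal set. Then $\partial^e\Omega\cap D$ is relatively open and dense in $\partial\Omega\cap D$, and $\Omega$ has density $1$ at all other points of $\partial\Omega\cap D$. Every point of $\partial^e\Omega\cap D$ has a neighborhood in which $w$ is $C^s$ and, for some $c,C>0$ and all small $r$,
\[
c\dist(\cdot,\partial\Omega)^s\le w\le C\dist(\cdot,\partial\Omega)^s\ \text{ in }\overline\Omega,\qquad
c\le\frac{|\Omega\cap B_r(x)|}{|B_r|}\le1-c\ \text{ for }x\in\partial\Omega.
\]
\end{theorem}

Our central result is the regularity of the free boundary.

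\begin{theorem}\label{t:reg}
Let $\Omega$ be an optimal set. There are $\alpha>0$ and a relatively closed set $\Sigma\subset\partial^e\Omega\cap D$ such that $\Omega$ is a $C^{1,\alpha}$ domain near each point of $(\partial^e\Omega\cap D)\setminus\Sigma$. The set $\Sigma$ is empty if $d=2$, and has Hausdorff dimension at most $d-3$ if $d\ge3$.
\end{theorem}

Finally, we rule out boundary points of density $1$.

\begin{theorem}\label{t:full}
Let $\Omega$ be an optimal set. Assume that $d>4s$, or that $\partial_1F>0$ at the eigenvalues of $\Omega$. Then
\[
\partial\Omega\cap D=\partial^e\Omega\cap D .
\]
Thus Theorems \ref{t:growth} and \ref{t:reg} apply to the whole free boundary, $\Omega$ agrees a.e. with an open set, and every eigenfunction of $\Omega$ belongs to $C^s_{\rm loc}(D)$.
\end{theorem}

Theorems \ref{t:growth} and \ref{t:reg} hold for all $d\ge 2$, $s$ and $k$. The condition $d>4s$ fails only if $d=2$ and $s\ge\frac12$, or $d=3$ and $s\ge\frac34$. In those cases, when $\partial_1F=0$, we do not know whether boundary points of density $1$ can occur.

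\subsection{Proof ideas}

Our starting point is the method of Snelson and Teixeira \cite{ST} for nonlocal Bernoulli problems. They compare a minimizer with its harmonic lifting, bound the difference by the volume term, and iterate over scales while controlling the tail together with the oscillation. We use this scheme three times: for the $C^s$ estimate (Proposition \ref{p:growth}), for the decay of flatness, with a Bernoulli minimizer in place of the lifting (Section \ref{s:reg}), and at points of density $1$ (Lemma \ref{l:decay}).

The obstacle is that a harmonic lifting need not lower a multiple eigenvalue. Let $U=(u_1,\dots,u_k)$ be the vector of eigenfunctions. By a boundary Harnack principle that holds in arbitrary sets, $\xi=U/w$ is H\"older continuous. A perturbation near $x_0$ therefore changes the energy matrix of $U$ by nearly a multiple of $\xi(x_0)\otimes\xi(x_0)$. We combine each such perturbation with a smooth deformation of the whole set, taken from a fixed finite-dimensional family. By duality, this turns the gain from the lifting into a gain for \eqref{e:problem}, unless some Lagrange multiplier annihilates $\xi(x_0)$. Once $w$ is known to be $C^s$, we show that the deformations can cancel $\xi(x_0)\otimes\xi(x_0)$ \emph{exactly}. The multiplicity then plays no further role.

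At the remaining points, a monotonicity formula shows that $\Omega$ has density $1$. There we remove a ball of radius $r$, which saves a volume of order $r^d$, and repair the eigenvalues by a deformation of size $r^{d-2s}$. The cost is $o(r^d)+O(r^{2(d-2s)})$, which explains the condition $d>4s$.

\subsection{Related work}

For the Laplacian, minimizers of $\lambda_k$ in $\R^d$ were constructed by Bucur \cite{Bu} and by Mazzoleni and Pratelli \cite{MP}, and they have a Lipschitz eigenfunction by \cite{BMPV}. Functionals such as $\lambda_1+\dots+\lambda_k$ were treated in \cite{KL1,MTV}; the reduction to a scalar problem through a boundary Harnack principle appears in \cite{MTV}. For degenerate functionals such as $\lambda_k$, Kriventsov and Lin \cite{KL2} proved regularity of the reduced boundary by an approximation argument. See \cite{TV} for a survey.

For the fractional Laplacian, Tortone \cite{To} proved regularity of optimal sets for $\lambda_1+\dots+\lambda_k$. The closest work to ours is that of Zahl \cite{Za} on $\lambda_k+|\cdot|$. It contains existence results and H\"older estimates for eigenfunctions and, \emph{when $\lambda_k$ is simple}, nondegeneracy, density estimates, separation of the phases and free boundary regularity. To our knowledge, free boundary regularity for this problem was open for multiple eigenvalues, for every $d$ and $s$.

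The one-phase fractional Bernoulli problem was introduced in \cite{CRS}. We rely on its regularity theory \cite{DSS,EKPSS}, parts of which were extended to general kernels in \cite{RW1,RW2,ST}. Almost minimizers of its thin formulation were studied in \cite{DS,AS}; we deduce what we need about almost minimizers directly from the results for minimizers. Section \ref{s:BH} is a version, for measurable sets, of the boundary Harnack principles in \cite{BKK,RS}. Section \ref{s:inactive} uses the Weiss formula and the spectral obstruction to sign changes as in Allen \cite{Al}, with a frequency function in the spirit of \cite{VW}.

\subsection{Organization of the paper}

Section \ref{s:pre} collects linear estimates and known facts on the one-phase problem. Section \ref{s:BH} proves the H\"older continuity of $U/w$, and Section \ref{s:mult} introduces the multipliers. Theorem \ref{t:growth} is proved in Sections \ref{s:active} and \ref{s:inactive}, Theorem \ref{t:reg} in Section \ref{s:reg}, and Theorem \ref{t:full} in Section \ref{s:full}.

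\section{Preliminary results}\label{s:pre}

Throughout, $\Omega$ is an optimal set, and constants may depend on $d,s,F,D$ and $\Omega$. We say that $Lz\le g$ in a measurable set $E$ if $\E(z,\phi)\le\int g\phi$ for all $0\le\phi\in H^s_0(E)$. We set
\[
\Tail(f;x,r)=r^{2s}\int_{\R^d\setminus B_r(x)}\frac{|f(y)|}{|y-x|^{d+2s}}\dd y,\qquad
\|f\|_{x,r}=r^{-d}\int_{B_r(x)}|f|+\Tail(f;x,r),
\]
\[
[f]_{x,r}=\|f\|_{x,r}+r^{2s},\qquad S(x,r)=[w]_{x,r}.
\]
We omit the center when it is clear. In particular, $\|\cdot\|_1$ is a weighted $L^1$ norm. These quantities change by a bounded factor if $r$ is doubled or $x$ is moved by $O(r)$. Also, $r^{-2s}\|f\|_r$ is nonincreasing in $r$.

\subsection{Linear estimates}

We use the following standard facts (see \cite{FR}). The first comes from averaging the Poisson formula over radii in $(3r/2,2r)$. Here $M\ge0$, $\theta\le1$, $b\in\R$ and $\gamma<\min\{1,2s\}$.
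\begin{align}
z\ge0,\ Lz\le M\text{ in }B_{2r}&\ \Longrightarrow\ \sup_{B_r}z\le C(\Tail(z;r)+Mr^{2s}),\label{e:sup}\\
Lh=0\text{ in }B_r&\ \Longrightarrow\ \|h-h(0)\|_{\theta r}\le C_\gamma\theta^\gamma\|h-b\|_r,\label{e:harm}\\
h\ge0,\ Lh=1\text{ in }B_r&\ \Longrightarrow\ \inf_{B_{r/2}}h\ge c[h]_r,\label{e:harnack}\\
\phi\in H^s_0(B_r)&\ \Longrightarrow\ \textstyle\int\phi^2\le Cr^{2s}\E(\phi),\quad\int|\phi|\le Cr^{d/2+s}\E(\phi)^{1/2}.\label{e:poincare}
\end{align}

\begin{lemma}\label{l:kato}
Let $O$ be bounded and open, and let $z\in H^s_0(\Omega)$ satisfy $Lz\le g$ in $\Omega\cap O$, with $g$ bounded. Then $Lz_+\le(g-z_-*K)1_{\{z>0\}}$ in $O$.
\end{lemma}

\begin{proof}
For $0\le\phi\in H^s_0(O)$, let $\phi_\delta=\min\{\phi,z_+/\delta\}\in H^s_0(\Omega\cap O)$. Since $z_+-\delta\phi_\delta=(z_+-\delta\phi)_+$, we have $\E(z_+-\delta\phi_\delta)\le\E(z_+-\delta\phi)$. Expanding, and using $z_-\phi_\delta=0$, we get
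\[
\E(z_+,\phi)-\tfrac\delta2\E(\phi)\le\E(z_+,\phi_\delta)=\E(z,\phi_\delta)+\E(z_-,\phi_\delta)\le\int(g-z_-*K)\phi_\delta .
\]
Now let $\delta\to0$.
\end{proof}

Let $\lambda_i=\lambda_i(\Omega)$, and let $U=(u_1,\dots,u_k)$ consist of corresponding orthonormal eigenfunctions, with $u_1\ge0$. Since $|\Omega|<\infty$, the torsion function and all eigenfunctions are bounded. By comparison, $|u|\le C_uw$ for every eigenfunction $u$. The set $\{U\ne0\}$ has the same first $k$ eigenvalues as $\Omega$, so optimality gives
\[
\Omega=\{U\ne0\}=\{w>0\}\quad\text{a.e.}
\]
By a \emph{combination} we mean a function $f=a\cdot U+bw$ with $|a|+|b|$ bounded by a fixed constant. It satisfies $|Lf|\le C$ in $\Omega$.

\begin{lemma}\label{l:local}
Let $f,g$ be combinations and $r\le1$. Let $0\le\eta\le1$ be supported in $B_{4r}$, with $|\nabla\eta|\le C/r$, and let $\zeta\in\{\eta,1-\eta\}$. Then $\sup_{B_{8r}}|f|\le C[f]_r$, and
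\begin{gather}
|\E(\zeta f)-\E(f,\zeta^2f)|+\E(\eta f)\le Cr^{d-2s}[f]_r^2,\label{e:cacc}\\
|\E(f,\phi)|\le Cr^{d/2-s}[f]_r\,\E(\phi)^{1/2}\quad\text{for }\phi\in H^s_0(B_r).\label{e:dual}
\end{gather}
If $X\in C_c^\infty(B_r;\R^d)$ and $\Phi_t=\mathrm{id}+tX$, then
\begin{equation}\label{e:inner}
\Big|\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\E(f\circ\Phi_t^{-1},g\circ\Phi_t^{-1})\Big|\le C\|\nabla X\|_{L^\infty}\, r^{d-2s}[f]_r[g]_r .
\end{equation}
\end{lemma}

\begin{proof}
The sup bound follows from Lemma \ref{l:kato} and \eqref{e:sup}. Together with $|\E(f,\eta^2f)|\le Cr^d[f]_r$ and the identity
\[
\E(\zeta f)-\E(f,\zeta^2f)=\frac12\iint f(x)f(y)(\eta(x)-\eta(y))^2K(x-y)\dd x\dd y,
\]
it gives \eqref{e:cacc}.

Now take $\eta=1$ on $B_{2r}$ and split $f=\eta f+(1-\eta)f$. In $B_r$, the function $k_f=((1-\eta)f)*K$ satisfies $|k_f|+r|\nabla k_f|\le Cr^{-2s}[f]_r$. With \eqref{e:cacc} and \eqref{e:poincare}, this gives \eqref{e:dual}.

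In \eqref{e:inner}, the functions $(1-\eta)f$ and $(1-\eta)g$ are not moved by $\Phi_t$. The cross terms contribute $-\int f\dv(k_gX)-\int g\dv(k_fX)$. By a change of variables, the remaining term is at most $C\|\nabla X\|_{L^\infty}\E(\eta f)^{1/2}\E(\eta g)^{1/2}$.
\end{proof}

\subsection{Minimizers of the one-phase problem}

Let $J(v)=\E(v)+|\{v>0\}|$. A function $v\ge0$ is a \emph{minimizer in a ball $B$} if no perturbation in $H^s_0(B)$ lowers $J$. For functions that grow at infinity, this refers to energy differences. The extension of such a function minimizes the thin one-phase functional of \cite{CRS}. We write $p_e(x)=A(x\cdot e)_+^s$, $|e|=1$, for the half-space minimizers, where $A=A(d,s)>0$.

\begin{proposition}[\cite{CRS,DSS,EKPSS,RW1,RW2}]\label{p:known}
There are $c,C,\eps_0,\beta>0$, depending only on $d$ and $s$, such that the following hold for minimizers $v$ in $B_2$.
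\begin{enumerate}
\item[(i)] $\|v\|_{C^s(B_1)}\le C(1+\|v\|_1)$, and $v(x)\ge c\rho^s$ whenever $B_\rho(x)\subset B_1\cap\{v>0\}$. A limit of minimizers in the norm $\|\cdot\|_1$ is a minimizer in $B_{3/2}$.
\item[(ii)] If $0\in\partial\{v>0\}$ and $\|v-p_e\|_1\le\eps_0$, there is $e'$ with $\|v-p_{e'}\|_\theta\le C\theta^{s+\beta}$ for all $\theta\le1$.
\item[(iii)] The set of free boundary points at which no blow-up is of the form $p_e$ is empty if $d=2$, and has Hausdorff dimension at most $d-3$ if $d\ge3$.
\end{enumerate}
\end{proposition}

Part (ii) is the theorem that flat free boundaries are $C^{1,\beta}$, with $v/\dist(\cdot,\{v=0\})^s$ in $C^\beta$ and equal to $A$ on the free boundary. Closeness in $\|\cdot\|_1$ implies flatness by the $C^s$ and nondegeneracy estimates. Part (iii) is from \cite{EKPSS}.

\section{H\"older continuity of the quotient $U/w$}\label{s:BH}

This section uses no regularity of $\Omega$. We fix an arbitrary center, take $r\le1$, and let $w_r$ be the torsion function of $\Omega\cap B_r$.

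\begin{lemma}\label{l:barrier}
Let $z\in H^s_0(\Omega)$ satisfy $Lz\ge\mu$ in $\Omega\cap B_{6r}$, for some $\mu\in\R$. Then
\[
z\ge\Big(\mu_+-C\mu_-+cr^{-2s}\Tail(z_+;3r)-Cr^{-2s}\|z_-\|_r\Big)w_r\quad\text{in }B_{r/2}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{l:kato} and \eqref{e:sup}, $z_-\le M:=C(\|z_-\|_r+\mu_-r^{2s})$ in $B_{3r}$. Take smooth cutoffs $\eta,\psi$ at scale $r$, where $\eta=1$ in $B_{2r}$, $\eta=0$ outside $B_{3r}$, $\psi=0$ in $B_{r/2}$, and $\psi=1$ in $B_{3r}\setminus B_r$. Then $\eta z+M\psi\ge0$ outside $\Omega\cap B_r$. In $\Omega\cap B_r$,
\[
L(\eta z+M\psi)\ge\mu+((1-\eta)z)*K-CMr^{-2s},
\]
which is at least the coefficient in the statement. The comparison principle concludes the proof.
\end{proof}

By \eqref{e:sup}, $S(r)\le C(\Tail(w;3r)+r^{2s})$. Applying the lemma to $\pm w$ gives the first estimate below. Applying it also to $\pm f$, with $2r$ in place of $r$, gives the second, for any combination $f$:
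\begin{equation}\label{e:BH}
c\,\frac{S(r)}{r^{2s}}w_r\le w\le C\frac{S(r)}{r^{2s}}w_r\ \text{ in }B_{r/2},\qquad |f|\le C_0\frac{[f]_r}{S(r)}\,w\ \text{ in }B_r .
\end{equation}

\begin{proposition}\label{p:holder}
There is $\alpha\in(0,\min\{s,1-s\})$ such that, for $f=a\cdot U$ with $|a|\le1$,
\[
\osc_{\Omega\cap B_\rho}\frac fw\le C\Big(\frac\rho r\Big)^\alpha\frac{[f]_r}{S(r)},\qquad0<\rho\le r\le1.
\]
In particular, $\xi=U/w$ extends to a bounded $C^\alpha$ function on $\overline\Omega$.
\end{proposition}

\begin{proof}
Let $\Theta=[f]_r/S(r)\ge cr^{2s}$, $r_j=\theta^jr$ and $\omega_j=2C_0\Theta\theta^{\alpha j}$. The small constants $\theta$ and $\alpha$ will satisfy $\theta^\alpha\ge1/2$. We construct nested intervals $[a_j,b_j]$ of length $\omega_j$ with $a_jw\le f\le b_jw$ in $B_{r_j}$. The case $j=0$ is \eqref{e:BH}.

Given the intervals up to index $j$, let $\zeta$ be a cutoff supported in $B_{r_j}$ and equal to $1$ in $B_{r_j/2}$. Put
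\[
f_1=f-a_jw,\qquad f_2=b_jw-f,\qquad z_i=\zeta f_i\ge0,\qquad\rho=2r_{j+1},\qquad m=\rho^{-2s}S(\rho),
\]
\[
\mu_1=-a_j+((1-\zeta)f_1)*K(0),\qquad\mu_2=b_j+((1-\zeta)f_2)*K(0).
\]
Since $|Lf|\le Cw$ in $\Omega$, we have in $\Omega\cap B_{6\rho}$
\[
|Lz_i-\mu_i|\le CS(\rho)+C\rho\int_{|y|>r_j/2}\frac{|f_i(y)|}{|y|^{d+2s+1}}\dd y .
\]
The first term equals $C\rho^{2s}m\le C\theta^{2s}\omega_jm$. For $r_j/2<|y|<r$, the inductive hypothesis gives $|f_i|\le C(|y|/r_j)^\alpha\omega_jw$, so this region contributes at most $C\theta\omega_jm$. The region $|y|>r$ contributes at most $C(\rho/r)\Theta r^{-2s}S(r)\le C\theta\omega_jm$. Hence
\[
|Lz_i-\mu_i|\le C\theta^s\omega_jm .
\]

Let $\tau_i=\rho^{-2s}\Tail(z_i;3\rho)$. As $f_1+f_2=\omega_jw$, we have
\[
\mu_1+\mu_2\ge0,\qquad\mu_1+\mu_2+\tau_1+\tau_2\ge c\,\omega_jm .
\]
Fix a small $\delta>0$, independent of $\theta$. Either some $\mu_i$ is at least $\delta\omega_jm$, or both $|\mu_i|$ are at most $\delta\omega_jm$ and some $\tau_i$ is at least $c\,\omega_jm/4$. In either case, for small $\theta$, Lemma \ref{l:barrier} and \eqref{e:BH} give an index $i$ with
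\[
z_i\ge c\,\omega_jm\,w_\rho\ge c_1\omega_jw\quad\text{in }B_{r_{j+1}}.
\]
The induction closes if $\alpha$ is so small that $\theta^\alpha\ge\max\{1-c_1,1/2\}$.
\end{proof}

\section{Lagrange multipliers and nondegeneracy}\label{s:mult}

For $V=(v_1,\dots,v_k)\in H^s(\R^d;\R^k)$, define the symmetric matrices
\[
\A(V)_{ij}=\E(v_i,v_j)-\frac{\lambda_i+\lambda_j}2\int v_iv_j,\qquad\mathsf M(V)_{ij}=\int v_iv_j-\delta_{ij}.
\]
Both vanish at $V=U$. Let $E_j\subset\R^k$ be spanned by the vectors $e_i$ with $i\le j$ and $\lambda_i=\lambda_j$. For a symmetric matrix $N$, set
\[
\Lambda_j(N)=\max_{a\in E_j,\ |a|=1}a\cdot Na,\qquad\Psi(N)=\sum_j\partial_jF(\lambda_1,\dots,\lambda_k)\Lambda_j(N)=\max_{P\in\mathcal C}P:N .
\]
Here $P:N=\operatorname{tr}(PN)$, and $\mathcal C$ is the compact convex set of matrices $\sum_j\partial_jF\,P_j$, where $P_j\ge0$ has trace $1$ and range in $E_j$. Its elements commute with $\operatorname{diag}(\lambda_1,\dots,\lambda_k)$. The function $\Psi$ is Lipschitz, monotone and positively homogeneous.

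Suppose that $\{V\neq0\}\subset D$ has finite measure and that $\delta=|\A(V)|+|\mathsf M(V)|$ is small. Write a unit vector $a\in\operatorname{span}(e_1,\dots,e_j)$ as $a'+a''$, with $a'\in E_j$ and $a''\perp E_j$. Then
\[
\E(a\cdot V)-\lambda_j\int(a\cdot V)^2\le a'\cdot\A(V)a'-c|a''|^2+C\delta|a''|\le\Lambda_j(\A(V))+C\delta^2 .
\]
Thus $\lambda_j(\{V\ne0\})\le\lambda_j+\Lambda_j(\A(V))+C\delta^2$, and optimality gives
\begin{equation}\label{e:opt}
\Psi(\A(V))+|\{V\ne0\}|-|\Omega|\ge-C\delta^2 .
\end{equation}

The first-order effects of smooth deformations form the finite-dimensional vector space
\[
\mathcal V=\Big\{\Big(\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\A\big(U\circ(\mathrm{id}+tX)^{-1}\big),\ \int_\Omega\dv X\Big):X\in C_c^\infty(D;\R^d)\Big\}.
\]
We may add any of them to a local perturbation, as one does with volume-fixing variations in isoperimetric problems.

\begin{lemma}\label{l:main}
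Given $M$, the following holds for all small $r$ and all balls $B_r$. Suppose that the components of $V-U$ lie in $H^s_0(B_r)$ and have energy at most $Mr^{d-2s}$, and that $\{V\ne0\}\subset D$. Let $(N,m)\in\mathcal V$ satisfy $|N|+|m|\le Mr^{d-2s}$. Then
\[
\Psi(\A(V)+N)+m+|\{V\ne0\}|-|\Omega|\ge-C_Mr^{d-2s}\big(|\A(V)|+|N|+|m|+r^d\big).
\]
\end{lemma}

\begin{proof}
Let $\tau=|N|+|m|$. Using fixed fields that generate a basis of $\mathcal V$, we represent $(N,m)$ by a field $X$ with $\|X\|_{C^1}\le C\tau$. Then $\Phi=\mathrm{id}+X$ is a diffeomorphism preserving $D$.

By Lemma \ref{l:local}, \eqref{e:poincare} and the boundedness of $U$, we have $|\mathsf M(V)|\le Cr^d$ and
\[
|\A(V)|+\int_{B_r}\int_{\R^d}\big(|U(x)-U(y)|^2+|V(x)-V(y)|^2\big)K(x-y)\dd y\dd x\le Cr^{d-2s}.
\]
Changing variables by $\Phi$ multiplies the kernel by $1+\ell_X(x,y)+O(\tau^2)$, where $\ell_X=O(\tau)$ is linear in $X$. The first-order terms for $V$ and for $U$ differ only on pairs with one point in $B_r$. Therefore
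\begin{align*}
\A(V\circ\Phi^{-1})&=\A(V)+N+O(\tau r^{d-2s}),\qquad\mathsf M(V\circ\Phi^{-1})=O(r^d+\tau),\\
|\Phi(\{V\ne0\})|&=|\{V\ne0\}|+m+O(\tau r^{d-2s}).
\end{align*}
Now apply \eqref{e:opt} to $V\circ\Phi^{-1}$.
\end{proof}

We define the set of \emph{multipliers}, whose defining condition is the weak form of \eqref{e:EL}, by
\[
\mathcal P=\{P\in\mathcal C:\ P:N+m=0\text{ for all }(N,m)\in\mathcal V\}.
\]
Since $\mathcal C$ is compact and convex, the minimax theorem gives, for every symmetric $N_0$,
\begin{equation}\label{e:minimax}
\inf_{(N,m)\in\mathcal V}\big[\Psi(N_0+N)+m\big]=\sup_{P\in\mathcal P}P:N_0 .
\end{equation}
Lemma \ref{l:main}, with $V=U$ and $r\to0$, shows that $\Psi(N)+m\ge0$ on $\mathcal V$. Taking $N_0=0$, we see that the compact set $\mathcal P$ is nonempty.

We call $x\in\partial\Omega\cap D$ \emph{active} if $P\xi(x)\ne0$ for every $P\in\mathcal P$, and \emph{inactive} otherwise. The set $\Gamma$ of active points is relatively open in $\partial\Omega\cap D$.

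We will twice remove a ball from $\Omega$. Let $\eta$ be a cutoff equal to $1$ in $B_r$ and supported in $B_{2r}$, and let $V_r=(1-\eta)U$. For $f=a\cdot U$ with $|a|=1$, the eigenvalue equations and \eqref{e:cacc} give
\begin{equation}\label{e:hole}
|a\cdot\A(V_r)a|=|\E((1-\eta)f)-\E(f,(1-\eta)^2f)|\le Cr^{d-2s}[f]_r^2 .
\end{equation}
As in \cite{Bu}, such inward perturbations yield nondegeneracy of the torsion function.

\begin{lemma}\label{l:nondeg}
There are $c,r_0>0$ such that $S(x_0,r)\ge cr^s$ for all $x_0\in\overline\Omega$ and $r\le r_0$.
\end{lemma}

\begin{proof}
For any center $x$, let $\sigma(r)=r^{-s}S(x,r)$. Lemma \ref{l:main} with $V=V_r$ and $(N,m)=0$, together with \eqref{e:hole}, gives
\[
r^{-d}|\Omega\cap B_r|\le C(\sigma(r)^2+r^{d-2s}).
\]
We also have $S(\theta r)\le\theta^{2s}S(r)+(\theta r)^{-d}\int_{B_r}w$, and $w\le CS(r)1_\Omega$ in $B_r$. With $\theta^s=1/4$, it follows that
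\[
\sigma(\theta r)\le\big(\tfrac14+C\sigma(r)^2+Cr^{d-2s}\big)\sigma(r).
\]
So if $r$ and $\sigma(r)$ are small, then $\sigma(\theta^jr)\to0$, and $\Omega$ has density $0$ at $x$. If $r^{-s}S(x_0,r)$ were small enough, this would apply to every $x\in B_r(x_0)$, and we would get $|\Omega\cap B_r(x_0)|=0$.
\end{proof}

\section{Optimal growth and almost minimality at active points}\label{s:active}

\begin{proposition}\label{p:growth}
Every $x_0\in\Gamma$ has a neighborhood in which $w\in C^s$, $\partial\Omega=\partial\{w>0\}$, and the estimates of Theorem \ref{t:growth} hold. Moreover, $\sup_{B_r(x)}w\ge cr^s$ for $x\in\overline\Omega$ in this neighborhood and all small $r$.
\end{proposition}

\begin{proof}
\emph{Step 1: comparison with the lifting.} Let $\xi_0=\xi(x_0)$ and $R=U-\xi_0w$. Since $x_0$ is active, \eqref{e:minimax} provides $(N,m)\in\mathcal V$ and $\kappa>0$ with
\[
\Psi(-\xi_0\otimes\xi_0+N)+m=-\kappa .
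\]
Given $\eps>0$, choose $r_1$ so that $|R|\le\eps w$ in $B_{4r_1}(x_0)\subset D$. The functions $z=\eps w\pm R_i$ are nonnegative in this ball. By Lemma \ref{l:kato}, $Lz=Lz_++z_-*K\le C_\eps$ in $B_{3r_1}(x_0)$.

Let $B=B_r(x)\subset B_{3r_1}(x_0)$, and let $h$ solve $Lh=1$ in $B$, with $h=w$ outside $B$. Then $\phi=h-w\ge0$. Its energy $T=\E(\phi)$ satisfies $\E(w,\phi)=\int\phi-T$, so $T\le Cr^{d-2s}$ by \eqref{e:dual}. Testing $Lz\le C_\eps$ with $\phi$ gives
\[
|\E(R_i,\phi)|\le\eps T+C_\eps\int\phi .
\]
Set $V=U+\xi_0\phi$. Expanding $\A(V)$ and using \eqref{e:poincare}, we find for small $r$ that
\[
|\A(V)+T\xi_0\otimes\xi_0|\le C\eps T+C_\eps r^{d+2s}.
\]
Lemma \ref{l:main}, applied with $(TN,Tm)$, yields
\[
\kappa T\le|B\setminus\Omega|+C\eps T+C_\eps r^{d+2s}+Cr^{d-2s}(T+r^d).
\]
Fixing $\eps$ small, we conclude that, uniformly in $x$,
\begin{equation}\label{e:lifting}
\E(h-w)\le C|B_r(x)\setminus\Omega|+o(r^d).
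\end{equation}

\emph{Step 2: iteration.} The harmonic lifting of $w$ in $B$ differs from $h$ by $O(r^{2s})$. By \eqref{e:lifting} and \eqref{e:poincare}, it differs from $w$ by at most $Cr^{d+s}$ in $L^1$. Fix $\gamma\in(s,\min\{1,2s\})$. By \eqref{e:harm}, the quantity $O(r)=\inf_{b\in\R}\|w-b\|_{x,r}$, which contains both the oscillation and the tail, satisfies
\[
O(\theta r)\le C\theta^\gamma O(r)+C\theta^{-d}r^s .
\]
Choosing $\theta$ with $C\theta^\gamma\le\theta^s/2$ and iterating, we get $O(r)\le Cr^s$. By Campanato's criterion, $w\in C^s$ near $x_0$. In particular, $w=0$ on $\partial\Omega$ there.

\emph{Step 3: lower bounds.} Let $x\in\overline\Omega$ be near $x_0$. Since $w(y)\le w(x)+C|y-x|^s$ for all $y$, Lemma \ref{l:nondeg} gives
\[
c(\theta r)^s\le S(x,\theta r)\le C\sup_{B_r(x)}w+C\theta^{2s}r^s .
\]
Taking $\theta$ small, we obtain $\sup_{B_r(x)}w\ge cr^s$. By the $C^s$ bound, $\Omega\cap B_r(x)$ contains a ball of radius $cr$.

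Suppose in addition that $w(x)=0$. By \eqref{e:harnack}, $h\ge cS(x,r)\ge cr^s$ in $B_{r/2}(x)$, while $w(y)\le C|y-x|^s$. Hence $\int(h-w)\ge cr^{d+s}$ and $\E(h-w)\ge cr^d$. Now \eqref{e:lifting} gives $|B_r(x)\setminus\Omega|\ge cr^d$. This proves the density estimates and the identity $\partial\Omega=\partial\{w>0\}$.

Finally, if $w(x)>0$ and $\rho=\dist(x,\partial\Omega)$, then \eqref{e:harnack} gives $w(x)\ge cS(x,\rho)\ge c\rho^s$.
\end{proof}

For $x_0\in\Gamma$ and $R=U-\xi(x_0)w$, Propositions \ref{p:holder} and \ref{p:growth} imply
\begin{equation}\label{e:R}
[w]_{x_0,r}\le Cr^s,\qquad[R_i]_{x_0,r}\le Cr^{s+\alpha},
\end{equation}
with constants that are locally uniform on $\Gamma$. The next lemma is the step that removes the multiplicity.

\begin{lemma}\label{l:span}
For $x_0\in\Gamma$, the positive number $q(x_0)=|P^{1/2}\xi(x_0)|$ does not depend on $P\in\mathcal P$, and
\[
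\big(\xi(x_0)\otimes\xi(x_0),\,-q(x_0)^2\big)\in\mathcal V .
\]
\end{lemma}

\begin{proof}
Take $x_0=0$ and $\xi_0=\xi(0)$. Along a sequence $r\to0$, the functions $1_\Omega(r\,\cdot)$ converge weakly-$*$ to some $\chi$. By Step 3 above, $\chi=1$ on some ball contained in $B_1$, and $\int_{B_1}(1-\chi)>0$. So $\chi$ is not constant, and there is $X\in C_c^\infty(B_1;\R^d)$ with $\int\chi\dv X=1$.

Let $(N_r,m_r)\in\mathcal V$ correspond to the field $rX(\cdot/r)$. Then $r^{-d}m_r\to1$. By \eqref{e:inner} and \eqref{e:R},
\[
r^{-d}N_r=b_r\,\xi_0\otimes\xi_0+O(r^\alpha),\qquad|b_r|\le C .
\]
Since $\mathcal V$ is closed, $(b\,\xi_0\otimes\xi_0,1)\in\mathcal V$ for some $b\in\R$. Every $P\in\mathcal P$ then satisfies $b\,\xi_0\cdot P\xi_0+1=0$, which proves both claims.
\end{proof}

\begin{proposition}\label{p:almost}
Let $x_0\in\Gamma$ and $q=q(x_0)$. For all small $r$, and all $v\ge0$ with $v-w\in H^s_0(B_r(x_0))$,
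\[
J(qw)\le J(qv)+Cr^{d+\alpha}.
\]
The constant and the bound on $r$ are locally uniform on $\Gamma$.
\end{proposition}

\begin{proof}
We may assume that $J(qv)\le J(qw)$. Put $\phi=v-w$ and
\[
T=\E(v)-\E(w)=\E(\phi)+2\E(w,\phi)\le Cr^d .
\]
By \eqref{e:dual} and \eqref{e:R}, $\E(\phi)+|T|\le Cr^d$.

Let $\xi_0=\xi(x_0)$, and choose $\eps=Cr^\alpha$ so that $|R|\le\eps w$ in $B_{4r}$. With a cutoff $\eta$ equal to $1$ in $B_{2r}$ and supported in $B_{4r}$, define
\[
\psi_i=(-\eta R_i-\eps\eta v)_+-(\eta R_i-\eps\eta v)_+,\qquad V=U+\xi_0\phi+\psi=\xi_0v+R+\psi .
\]
Then $\psi_i\in H^s_0(B_r)$ and $|R_i+\psi_i|\le\eps v$ in $B_r$. Hence $\{V\ne0\}\subset\{v>0\}$. By \eqref{e:cacc} and \eqref{e:R}, $\E(\psi_i)\le Cr^{d+2\alpha}$. Using \eqref{e:dual} and \eqref{e:poincare}, we obtain
\[
\A(V)=T\xi_0\otimes\xi_0+O(r^{d+\alpha}).
\]
By Lemma \ref{l:span}, we may apply Lemma \ref{l:main} with $(N,m)=(-T\xi_0\otimes\xi_0,Tq^2)$. Since $\alpha<d-2s$, the result is
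\[
q^2T+|\{v>0\}|-|\Omega|\ge-Cr^{d+\alpha}.\qedhere
\]
\end{proof}

\section{Density at inactive points}\label{s:inactive}

\begin{proposition}\label{p:inactive}
Let $x_0\in\partial\Omega\cap D$ and $P\in\mathcal P$ satisfy $P\xi(x_0)=0$. Then $\|P^{1/2}U\|_{x_0,r}=o(r^s)$ as $r\to0$, and $\Omega$ has density $1$ at $x_0$.
\end{proposition}

\begin{proof}
Take $x_0=0$ and $f=P^{1/2}U$. Then $Lf_i=\lambda_if_i$ in $\Omega$, and $|f|\le C|x|^\alpha w$. Let $\bar f$ be the Caffarelli--Silvestre extension of $f$ to $\R^{d+1}_+$ \cite{CS}. Integrals over half-balls $B_r^+$ and over the unit half-sphere $\mathbb S_+$ carry the weight $cx_{d+1}^{1-2s}$, normalized so that $\E(f_i)=\int|\nabla\bar f_i|^2$. All radii below are small.

\emph{Step 1: a monotone quantity.} Let $Q=1_\Omega-\sum_i\lambda_if_i^2$, which is nonnegative near $0$. The condition $P\in\mathcal P$ says that the inner variation of $\sum_i\E(f_i)$ along $X$ equals $-\int Q\dv X$. The same holds for the inner variation of $\int|\nabla\bar f|^2$ along any smooth, compactly supported extension of $X$ tangent to $\{x_{d+1}=0\}$. Indeed, the deformed weighted energy dominates the deformed nonlocal energy, with equality at the identity.

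With $r=e^t$ and $g(t,\omega)=r^{-s}\bar f(r\omega)$, define
\begin{gather*}
\mathsf h=\int_{\mathbb S_+}|g|^2,\qquad\mathsf p=\int_{\mathbb S_+}g\cdot g_t=\tfrac12\mathsf h',\qquad\mathsf i=\int_{\mathbb S_+}|g_t|^2,\\
\mathsf e=r^{-d}\int_{B_r^+}|\nabla\bar f|^2,\qquad\mathsf v=r^{-d}\int_{B_r}Q,\qquad\ell=r^{-d}\sum_i\lambda_i\int_{B_r}f_i^2=O(r^{2\alpha}).
\end{gather*}
Test the equation with $\psi\bar f_i$, whose trace lies in $H^s_0(\Omega)$, and test the stationarity with the field $\psi\,\mathbf x$, where $\mathbf x=(x,x_{d+1})$. Letting the radial cutoff $\psi$ tend to $1_{B_r^+}$, we get for a.e. $t$
\[
\mathsf e=\mathsf p+s\mathsf h+\ell,\qquad(\mathsf e+\mathsf v)'=-2s\mathsf e+2\int_{\mathbb S_+}|g_t+sg|^2 .
\]
Therefore $W=\mathsf e+\mathsf v-s\mathsf h+2s\int_{-\infty}^t\ell$ satisfies
\begin{equation}\label{e:weiss}
W'=2\mathsf i,\qquad W\ge\mathsf e-s\mathsf h,\qquad W-\mathsf p=r^{-d}|\Omega\cap B_r|+2s\int_{-\infty}^t\ell\in[0,C].
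\end{equation}
In particular, $\mathsf p\le C$ and $\mathsf e\le C+s\mathsf h$.

\emph{Step 2: homogeneous blow-ups.} We claim that $\mathsf h\to0$ as $t\to-\infty$. Suppose instead that $\mathsf h(t_j)\ge c>0$ along some sequence $t_j\to-\infty$.

If $W(-\infty)$ is finite, then $\mathsf p$ is bounded and $\mathsf i$ is integrable near $-\infty$. In this case we set $\nu=0$.

If $W(-\infty)=-\infty$, then $\mathsf h\to\infty$, and eventually $\mathsf p\le W<0$. By \eqref{e:weiss},
\[
\Big(\frac W{\mathsf h}\Big)'=\frac{2(\mathsf i\mathsf h-\mathsf p^2)}{\mathsf h^2}-\frac{2\mathsf p(W-\mathsf p)}{\mathsf h^2}\ge\frac2{\mathsf h}\int_{\mathbb S_+}\Big|g_t-\frac{\mathsf p}{\mathsf h}g\Big|^2 .
\]
Since $W/\mathsf h\ge-s$, the right side is integrable near $-\infty$, and $\mathsf p/\mathsf h$ has a limit $\nu\in[-s,0]$.

In both cases, with $r_j=e^{t_j}$, the functions $G^j=\bar f(r_j\,\cdot)/(r_j^s\mathsf h(t_j)^{1/2})$ are locally bounded in the weighted $H^1$ space. A subsequence converges weakly to some $G$, which is nonzero by compactness of the trace on $\mathbb S_+$. By the integrability just shown, $G$ is homogeneous of degree $\mu=s+\nu\in[0,s]$.

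Since $\mathsf p\le C$, we have $\mathsf h(t)\le\mathsf h(t_j)+C(t-t_j)$ for $t\ge t_j$. The trace inequality and the boundedness of $f$ then give
\[
\rho^{-d}\int_{B_\rho}|G^j(\cdot,0)|^2\le C\rho^{2s}(1+\log\rho)\quad\text{for all }\rho\ge1 .
\]
So the traces on $\R^d$ converge in the norm $\|\cdot\|_1$.

\emph{Step 3: the blow-up has a sign.} Choose $i$ with $G_i\ne0$. Test the equation with $\psi^2(\bar f_i)_\pm$ and pass to the limit by lower semicontinuity. This gives $\int|\nabla(\psi(G_i)_\pm)|^2\le\int|\nabla\psi|^2(G_i)_\pm^2$. For radial $\psi$, it means that
\[
\int_{\mathbb S_+}|\nabla_\omega(G_i)_\pm|^2\le\mu(\mu+d-2s)\int_{\mathbb S_+}(G_i)_\pm^2 .
\]
On the weighted half-sphere, the second Neumann eigenvalue is $1+d-2s$, with eigenfunction $x_1$ (see \cite{Al}). The first Dirichlet eigenvalue is $2sd$, with eigenfunction $x_{d+1}^{2s}$. Both exceed $\mu(\mu+d-2s)$. Hence $G_i$ has one sign, say $G_i\ge0$, and its trace is not zero.

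By homogeneity and the convergence of the traces,
\[
\|(f_i)_-\|_{r_j}+r_j^{2s}=o\big(\Tail((f_i)_+;3r_j)\big).
\]
For large $j$, Lemma \ref{l:barrier} and \eqref{e:BH} now give $f_i\ge c_jw$ in $B_{r_j/2}$, with $c_j>0$. This contradicts $|f|\le C|x|^\alpha w$. Thus $\mathsf h\to0$.

Integrating $\mathsf e=\frac12\mathsf h'+s\mathsf h+\ell$ over $[t,t+1]$, and using that $r^d\mathsf e$ is monotone, we get $\mathsf e\to0$. The trace inequality gives $r^{-d}\int_{B_r}|f|=o(r^s)$. Summing over dyadic annuli, $\|f\|_r=o(r^s)$.

\emph{Step 4: the density.} By \eqref{e:weiss}, $W(-\infty)$ is finite. Since $\mathsf p\to0$, the density $\vartheta$ of $\Omega$ at $0$ exists. Since $\mathsf e\to0$, stationarity shows that every weak-$*$ limit of $1_\Omega(r\,\cdot)$ has zero gradient. Hence $1_\Omega(r\,\cdot)\rightharpoonup\vartheta$.

Fix $\gamma\in(s,2s)$. By Lemma \ref{l:nondeg}, $r^{-\gamma}S(r)\to\infty$. So there are $\rho_j\to0$ with $S(r)\le(r/\rho_j)^\gamma S(\rho_j)$ for $\rho_j\le r\le1$. By Lemma \ref{l:local}, the functions $w(\rho_j\,\cdot)/S(\rho_j)$ are bounded by $C(1+|x|)^\gamma$ and bounded in $H^s_{\rm loc}$. A subsequence converges in $\|\cdot\|_1$ to some $w_\infty$ with $\|w_\infty\|_1=1$. Passing to the limit in $w(1-1_\Omega)=0$ gives $w_\infty(1-\vartheta)=0$, so $\vartheta=1$.
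\end{proof}

\begin{proof}[Proof of Theorem \ref{t:growth}]
Propositions \ref{p:growth} and \ref{p:inactive} show that $\Gamma=\partial^e\Omega\cap D$. It remains to check that $\Gamma$ is dense in $\partial\Omega\cap D$. Arbitrarily close to any $x_0\in\partial\Omega\cap D$, there is a point $y$ at which $\Omega$ has density $0$. By the same two propositions, $y\notin\overline\Omega$. A point of $\overline\Omega$ nearest to $y$ lies within $2|y-x_0|$ of $x_0$ and has an exterior ball. It therefore belongs to $\partial\Omega$ and does not have density $1$, so it is active.
\end{proof}

\section{Regularity of the free boundary}\label{s:reg}

We now run the approximation scheme with a minimizer of $J$ in place of the harmonic lifting. Since $J$ is not convex, a small energy gap does not by itself make two functions close. Nonlocality supplies the missing estimate. The gain from taking maxima and minima, used below, is familiar from nonlocal minimal surfaces \cite{CSV}.

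\begin{lemma}\label{l:close}
Let $u\ge0$ have $J(u)<\infty$. Suppose that no perturbation in $H^s_0(B_M)$ lowers $J(u)$ by more than $\sigma$, and that $u>0$ in a unit ball $B'\subset B_M\setminus B_4$. Let $v$ minimize $J$ in $u+H^s_0(B_3)$. Then $\int|u-v|\le C_M\sigma^{1/2}$.
\end{lemma}

\begin{proof}
Let $g=u-v$, and fix $0\le\varphi\in C_c^\infty(B')$ with $\int\varphi=1$. Adding $t\varphi$ does not enlarge $\{u>0\}$. Optimizing in $t\in\R$ gives $|\E(u,\varphi)|\le C\sigma^{1/2}$. The same bound holds for $v$, because $J(v)\le J(u)$ and $v=u$ outside $B_3$. Subtracting, we get
\begin{equation}\label{e:mean}
\Big|\int g\,(\varphi*K)\Big|\le C\sigma^{1/2},\qquad\text{where }c_M\le\varphi*K\le C\text{ in }B_3 .
\end{equation}
On the other hand,
\[
J(\max\{u,v\})+J(\min\{u,v\})=J(u)+J(v)-2\iint g_+(x)g_-(y)K(x-y)\dd x\dd y,
\]
and the left side is at least $J(v)+J(u)-\sigma$. So $\int g_+\int g_-\le C\sigma$. One of the two factors is at most $C\sigma^{1/2}$, and \eqref{e:mean} bounds the other.
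\end{proof}

\begin{proof}[Proof of Theorem \ref{t:reg}]
We work in a small neighborhood of a point of $\Gamma$, where all constants are uniform. For $x\in\Gamma$, let
\[
u_{x,r}(y)=q(x)r^{-s}w(x+ry),\qquad\eps(x,r)=\min_{|e|=1}\|u_{x,r}-p_e\|_1 .
\]

\emph{Step 1: approximation.} We claim that there is $\kappa>0$ with the following property. For all small $r$, some minimizer $v$ in $B_2$ satisfies
\begin{equation}\label{e:approx}
0\in\partial\{v>0\},\qquad\|u_{x,r}-v\|_1\le Cr^\kappa .
\end{equation}
By Propositions \ref{p:growth} and \ref{p:almost}, $u=u_{x,r}$ satisfies the hypotheses of Lemma \ref{l:close}, with a fixed large $M$ and $\sigma=Cr^\alpha$. Let $v_0$ be the resulting minimizer in $B_3$. Both functions are uniformly $C^s$ in $B_1$. By interpolation, $|u-v_0|\le Cr^\kappa$ in $B_1$, where $\kappa=\alpha s/(2d+2s)$.

Let $\rho=C'r^{\kappa/s}$, with $C'$ large. Since $\sup_{B_\rho}u\ge c\rho^s$, the function $v_0$ is positive somewhere in $B_\rho$. Since $v_0(0)\le Cr^\kappa$, Proposition \ref{p:known}(i) shows that it also vanishes somewhere in $B_\rho$. So it has a free boundary point $y_0\in B_\rho$. The function $u$ is uniformly $C^s$ in $B_{c/r}$ and at most $C|y|^s$ everywhere, so $\|u-u(\cdot+y_0)\|_1\le C(\rho^s+r^s)$. Hence $v=v_0(\cdot+y_0)$ satisfies \eqref{e:approx}.

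\emph{Step 2: decay of flatness.} Suppose that $\eps(x,r)<\eps_0/2$ and $r\le r_1$, with $r_1$ small. By \eqref{e:approx} and Proposition \ref{p:known}(ii),
\begin{equation}\label{e:flat}
\eps(x,\theta r)\le C\theta^\beta+C\theta^{-d-s}r^\kappa\qquad\text{for all }\theta\le1 .
\end{equation}
Fix a small $\theta_0$ and then reduce $r_1$. By induction, $\eps(x,\theta_0^jr)<\eps_0/2$ for all $j$. Now fix $\delta>0$ with $\delta(d+s)<\kappa(1-\delta)$. Given a small $\rho$, apply \eqref{e:flat} at a scale $\theta_0^jr$ comparable to $\rho^{1-\delta}$. This gives $\eps(x,\rho)\le C\rho^{\beta_1}$ for some $\beta_1>0$.

The condition $\eps(x,r)<\eps_0/2$ is open in $x$, so this decay holds uniformly at all nearby points $x'\in\partial\Omega$. By Proposition \ref{p:growth} and interpolation, there are $\beta_2>0$ and unit vectors $e=e(x',\rho)$ such that, within $B_\rho(x')$,
\[
\{(y-x')\cdot e>C\rho^{1+\beta_2}\}\subset\{w>0\}\subset\{(y-x')\cdot e>-C\rho^{1+\beta_2}\}.
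\]
These inclusions, at all nearby boundary points and all small scales, imply in the usual way that $\{w>0\}$ is a $C^{1,\beta_2}$ domain near $x$.

\emph{Step 3: the singular set.} Let $\Sigma$ be the set of $x\in\Gamma$ for which $\eps(x,r)\not\to0$. By Step 2, it is relatively closed, and $\eps(x,r)\ge\eps_0/2$ for all $x\in\Sigma$ and $r\le r_1$.

Let $x\in\Sigma$ and $r_j\to0$. A subsequence of $u_{x,r_j}$ converges, locally uniformly and in $\|\cdot\|_1$, to some $u_0$. By \eqref{e:approx}, $u_0$ is a minimizer in $B_{3/2}$. Suppose that $x_j=x+r_jy_j\in\Sigma$ and $y_j\to y\in\overline B_1$. Then $y$ is a free boundary point of $u_0$, by Proposition \ref{p:growth}. For each $\rho>0$, we have $u_{x_j,\rho r_j}\to\rho^{-s}u_0(y+\rho\,\cdot)$ in $\|\cdot\|_1$. Hence no blow-up of $u_0$ at $y$ is of the form $p_e$.

If $d=2$, the choice $y_j=0$ contradicts Proposition \ref{p:known}(iii), so $\Sigma$ is empty. If $d\ge3$, we use Federer's argument. Suppose that $\mathcal H^m(\Sigma)>0$ for some $m>d-3$. By the density theorem for the Hausdorff content, we can choose $x$ and $r_j$ with $\mathcal H^m_\infty(\Sigma\cap B_{r_j}(x))\ge cr_j^m$. By the previous paragraph, every open cover of the singular set of $u_0$ also covers $r_j^{-1}(\Sigma-x)\cap B_1$ for large $j$. So that singular set has positive $\mathcal H^m$ measure, which again contradicts Proposition \ref{p:known}(iii).
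\end{proof}

\section{Absence of inactive points}\label{s:full}

Suppose that $0$ is an inactive point. Proposition \ref{p:inactive} controls only the eigenfunctions in the range of one multiplier, whereas removing a ball affects all of them. The next lemma bounds every eigenfunction by the boundary values of $\xi$, which are the directions that deformations can cancel. Fix exponents
\[
s<\gamma_1<\gamma<\gamma_2<\min\{1,2s\}.
\]

\begin{lemma}\label{l:decay}
There are $\theta\in(0,1)$ and $C,r_0>0$ such that, for $|a|=1$, $f=a\cdot U$ and $r\le r_0$,
\[
\|f\|_{\theta r}\le\theta^\gamma\|f\|_r+Cb_a(r)S(r)+Cr^{2s},\qquad\text{where }b_a(r)=\max_{\partial\Omega\cap\overline B_{2r}}|a\cdot\xi| .
\]
\end{lemma}

\begin{proof}
Fix $\eps\in(0,1/10)$. Let $Y$ be the intersection of $\overline B_r$ with the support of $1_{\R^d\setminus\Omega}\dd x$, so that $0\in Y$. Recall that $\Omega$ has density $1$ at $0$. For small $r$, each ball $B_{\eps r}(y)$ with $y\in Y$ therefore meets both $\Omega$ and its complement in positive measure, and so contains a point of $\partial\Omega$. By Proposition \ref{p:holder},
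\begin{equation}\label{e:near}
|f|<bw\ \text{ a.e. in }\Omega\cap\{\dist(\cdot,Y)<2\eps r\},\qquad b=b_a(r)+C\eps^\alpha\frac{[f]_r}{S(r)}\le C .
\end{equation}

Let $z=bw\pm f$. In $\{\dist(\cdot,Y)<\eps r\}$, we have $\{z>0\}=\Omega$ and $z_-*K\le C_\eps r^{-2s}\|f\|_r$. Lemma \ref{l:kato} gives there
\[
Lz=Lz_++z_-*K\le C+C_\eps r^{-2s}\|f\|_r1_{\R^d\setminus\Omega}.
\]
The same bound for $Lz$ holds in the open set $B_r\setminus Y$, which is contained in $\Omega$ up to a null set. By a partition of unity, it holds in $B_r$.

Let $h$ and $h_w$ be the harmonic liftings of $f$ and $w$ in $B_r$. Since the Green function of $B_r$ is at most $C|x-y|^{2s-d}$, we obtain
\[
bw\pm f\le bh_w\pm h+Cr^{2s}+C_\eps\|f\|_r\big(r^{-d}|B_r\setminus\Omega|\big)^{2s/d}\quad\text{in }B_r .
\]
The Poisson formula and Lemma \ref{l:local} give $h_w\le CS(r)$ in $B_r$. Thus, for $r\le r_0(\eps)$,
\[
\sup|f-h|\le\mathcal X:=Cb_a(r)S(r)+C\eps^\alpha\|f\|_r+Cr^{2s}.
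\]
By \eqref{e:near}, $|f|\le C\mathcal X$ near $0$, and so $|h(0)|\le C\mathcal X$. Now \eqref{e:harm} yields
\[
\|f\|_{\theta r}\le C\theta^{\gamma_2}\|f\|_r+C\mathcal X .
\]
Choose first $\theta$ and then $\eps$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:full}]
Suppose that $0\in\partial\Omega\cap D$ and $P\xi(0)=0$ for some $P\in\mathcal P$.

If $\partial_1F>0$, then $P\ge\partial_1F\,e_1\otimes e_1$, so $\xi_1(0)=0$. But Lemma \ref{l:barrier} applied to $u_1\ge0$, together with \eqref{e:BH}, gives $u_1\ge cw$ near $0$. This is a contradiction.

Now assume that $d>4s$. Since $\Gamma$ is dense in $\partial\Omega\cap D$ and $\xi$ is continuous, Lemma \ref{l:span} gives
\begin{equation}\label{e:span}
\big(\xi(x)\otimes\xi(x),\,-|P^{1/2}\xi(x)|^2\big)\in\mathcal V\qquad\text{for all }x\in\partial\Omega\cap D .
\end{equation}
Let $r_j=\theta^jr_0$, with $\overline B_{2r_0}\subset D$. The compact set $\xi(\partial\Omega\cap\overline B_{2r_j})$ contains at most $k$ vectors $\xi_{j,l}$ such that each of its elements is a linear combination of them with coefficients in $[-1,1]$. Indeed, it suffices to take a basis of its span with the largest determinant. Hence
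\[
b_a(r_j)^2\le k\sum_l(a\cdot\xi_{j,l})^2\qquad\text{for all }a .
\]
Iterating Lemma \ref{l:decay} and applying the Cauchy--Schwarz inequality, we find for $|a|=1$ that
\begin{equation}\label{e:Nn}
[a\cdot U]_{r_n}^2\le C\big(r_n^{2\gamma}+a\cdot N_na\big),\qquad N_n=\sum_{j<n}\Big(\frac{r_n}{r_j}\Big)^{2\gamma_1}S(r_j)^2\sum_l\xi_{j,l}\otimes\xi_{j,l}.
\end{equation}
The matrices $N_n$ are bounded, and $(N_n,-P:N_n)\in\mathcal V$ by \eqref{e:span}. By \eqref{e:BH} and Proposition \ref{p:inactive},
\[
S(r_j)|P^{1/2}\xi_{j,l}|\le C[P^{1/2}U]_{r_j}=o(r_j^s).
\]
Since $\gamma_1>s$, it follows that $P:N_n=o(r_n^{2s})$.

We now remove the ball of radius $r=r_n$. By \eqref{e:hole} and \eqref{e:Nn},
\[
\A(V_r)\le C_1r^{d-2s}(r^{2\gamma}I+N_n).
\]
Apply Lemma \ref{l:main} to $V_r$, with $(N,m)=-C_1r^{d-2s}(N_n,-P:N_n)$. Since $\Psi$ is monotone, we get
\[
|\Omega\cap B_r|\le Cr^{d-2s+2\gamma}+C_1r^{d-2s}\,P:N_n+Cr^{2(d-2s)}=o(r^d),
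\]
where the last step uses $d>4s$. This contradicts the fact that $\Omega$ has density $1$ at $0$.

Hence $\partial\Omega\cap D=\Gamma=\partial^e\Omega\cap D$. By Theorem \ref{t:growth} and interior regularity, $w\in C^s_{\rm loc}(D)$, and $\Omega$ agrees a.e. with the open set $\{w>0\}\cap D$. Every eigenfunction $u$ satisfies $|u|\le C_uw$ and has $Lu$ bounded in this open set. Interior estimates on balls of radius $\dist(\cdot,\partial\Omega)/2$ then give $u\in C^s_{\rm loc}(D)$.
\end{proof}

\end{document}
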